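# A short proof of the Euler characteristic formula for twisted sheaves on Enriques surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bree and Wang computed the virtual Euler characteristics of moduli spaces of rank two twisted sheaves on an Enriques surface. We give a short proof that uses neither Markman's monodromy operators nor the universality of descendent integrals. For a very general Enriques surface, the covering involution acts on the cohomology of the relevant K3 moduli spaces through their Hodge structure, and this determines its trace. We also show that the moduli spaces of odd virtual dimension are empty on every Enriques surface, which answers a question of van Bree and Wang.

## 1. Introduction

Let $Y$ be a complex Enriques surface, and let $\mathcal A$ be an Azumaya algebra of degree 2 representing the nonzero class of $\operatorname{Br}(Y)=\mathbb Z/2$. Fix $c_1\in H^2(Y,\mathbb Z)/\text{torsion}$ and $\mathrm{ch}_2\in\mathbb Q$. Let $M$ be the moduli space of stable twisted sheaves with twisted Chern character $(2,c_1,\mathrm{ch}_2)$, for any polarization. Its virtual dimension is
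$$N=1-\chi(E,E)=c_1^2-4\,\mathrm{ch}_2-3 .$$
Write $Y^{[n]}$ for the Hilbert scheme of $n$ points, which is empty for $n<0$.

**Theorem.**

(a) *If $N$ is not an even integer, then $M$ is empty. In particular, $e^{\mathrm{vir}}(M)=0$ for odd $N$.*

(b) *If $N$ is an even integer, then $e^{\mathrm{vir}}(M)=2\,e(Y^{[N/2]})$.*

### Previous work

The formula for $e^{\mathrm{vir}}(M)$ is the main theorem of van Bree and Wang [vBW], and theirs is the only earlier proof I know. They follow Oberdieck's treatment of the untwisted case [O2, App. C]. After a deformation, $M$ is a double cover of the fixed locus of an involution on a moduli space of sheaves on the K3 cover $X$. By the Lefschetz formula, it remains to compute the trace of this involution.

This trace is the main difficulty. To compute it, [vBW] deform $Y$ into suitable hypersurfaces, found by Beauville [B], on which the Brauer class dies on $X$. They untwist using results of Reede [R2]. They then construct an equivariant isomorphism with the cohomology ring of $X^{[N]}$. This uses Markman's monodromy operators [M2], Oberdieck's universality theorem [O1], and computations in the descendent algebra.

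### What is new

We keep the double cover and the Lefschetz formula, and replace all the steps of the previous paragraph by one observation.

The covering involution acts on $H^*(X,\mathbb Q)$ as $-1$ on a subspace $T$ of dimension 12, and as $+1$ on $T^\perp$. Since 12 is even, it lies in $\mathrm{SO}(T)$, which is the Hodge group of $X$ when $Y$ is very general. The universal sheaf carries this statement over to the moduli space (Proposition 5). The trace then depends only on the deformation type of the moduli space and on the number 12.

Beyond standard foundations, the proof uses two classical theorems, both stated in §2. One is Yoshioka's theorem on the deformation type of K3 moduli spaces, whose untwisted form already underlies [M2]. The other is the Looijenga–Lunts–Verbitsky theorem. Neither concerns involutions or Enriques surfaces, and no lemma of [vBW] is used.

The emptiness statement in (a) answers Question 2 of [vBW, §1.4].

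Several ingredients are known, and we reprove them because the proofs are short. Lemma 1 is due to Beauville and Lannes [B], Lemma 3 to Beauville [B] and Reede [R1], and Lemma 4, for untwisted sheaves, to Markman [M1]. The relation between Hodge groups and the Looijenga–Lunts–Verbitsky action is discussed in [GKLR, §2]. Beckmann and Oberdieck [BO, App. B] combined the orthogonal group action with Markman's monodromy results to compute traces of symplectic automorphisms.

## 2. Conventions and quoted results

**Enriques surfaces** [BHPV, Ch. VIII]. Let $p:X\to Y$ be the K3 cover and $\iota$ its involution. We have
$$\operatorname{Pic}Y=H^2(Y,\mathbb Z)\cong\mathbb Z^{10}\oplus(\mathbb Z/2)K_Y,\qquad H^3(Y,\mathbb Z)=\mathbb Z/2 .$$
The $(-1)$-eigenspace $T\subset H^2(X,\mathbb Q)$ of $\iota^*$ is nondegenerate of dimension 12. Its complexification contains the holomorphic 2-form $\sigma$.

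**Twisted sheaves.** The algebra $\mathcal A$ defines a $\mu_2$-gerbe on $Y$. Its class $w\in H^2(Y,\mathbb Z/2)$ has no integral lift, because the Brauer class is nonzero. On the gerbe, $\mathcal A=\mathcal End(G^\vee)$ for a twisted bundle $G$ of rank 2 with trivial determinant. The functor $E\mapsto E\otimes G^\vee$ identifies twisted sheaves with $\mathcal A$-modules.

A gerbe with finite band has the same rational cohomology as its base, so twisted sheaves have rational Chern classes with the usual properties. Since $\mathrm{ch}(G^\vee)=\sqrt{\mathrm{ch}(\mathcal A)}$, the class $\mathrm{ch}(E)$ is the twisted Chern character of [vBW].

A nonzero Brauer class admits no twisted sheaves of rank 1. For such a class, every torsion-free twisted sheaf of rank 2 is therefore stable for every polarization.

**Virtual Euler characteristics.** We use the two basic properties of $e^{\mathrm{vir}}$ [FG]. It equals $e$ when the obstruction spaces $\operatorname{Ext}^2(E,E)_0$ vanish. It is constant when the surface, the Azumaya algebra and the determinant vary in a smooth projective family over a smooth connected base, provided there are no strictly semistable sheaves. See [Y, §2] and [vB, Thm. 3.2.83] for the relative moduli space and its obstruction theory.

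**K3 moduli spaces.** Give $H^*(X,\mathbb Q)$ the Mukai form $(r,c,s)^2=c^2-2rs$, and put $v(F)=\mathrm{ch}(F)\sqrt{\mathrm{td}_X}$.

**Theorem A** (Yoshioka [Y, §3, especially Thms. 3.16 and 3.19]). *Let $X$ be a projective K3 surface. Consider sheaves twisted by an Azumaya algebra of degree 2 whose class in $H^2(X,\mathbb Z/2)$ lifts to $\xi\in H^2(X,\mathbb Z)$, or untwisted sheaves with $\xi=0$.*

1. *For every such sheaf $F$, the class $e^{\xi/2}v(F)$ is integral.*
2. *Let $u=(r,c,s)$ with $r>0$ and $c\in \mathrm{NS}(X)_{\mathbb Q}$. Suppose that $e^{\xi/2}u$ is integral and primitive, and write $u^2=2n-2$. For a general polarization, the moduli space $Z$ of stable sheaves with $v(F)=u$ is empty if $n<0$ and a point if $n=0$. If $n>0$, it is a projective irreducible symplectic manifold deformation equivalent to $X^{[n]}$.*
3. *If $n\ge2$, there is an isometry from $u^\perp\subset H^*(X,\mathbb Q)$ to $H^2(Z,\mathbb Q)$, with its Beauville–Bogomolov form, that takes $H^{2,0}(X)$ to $H^{2,0}(Z)$.*

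On the cohomology of any compact Kähler manifold, let $h$ be the operator that acts on $H^{a,b}$ by $(a-b)/2$.

**Theorem B** (Looijenga–Lunts [LL, §4], Verbitsky [V]; see [GKLR, §2] for rational coefficients). *Let $Z$ be an irreducible symplectic manifold. There is a representation $\rho$ of $\mathfrak{so}(H^2(Z,\mathbb Q))$ on the ring $H^*(Z,\mathbb Q)$ by derivations. It is compatible with parallel transport in families, and its complexification satisfies $\rho(h|_{H^2})=h$.*

We also use that $e(X^{[n]})>0$ for $n\ge0$, by Göttsche's formula [G].

## 3. Parity

**Lemma 1.** *Let $x\in H^2(Y,\mathbb Z/2)$, and let $D\in H^2(X,\mathbb Z)$ lift $p^*x$. Then $D^2\equiv0\pmod 4$ if $x$ has an integral lift, and $D^2\equiv2\pmod4$ otherwise.*

*Proof.* The classes with an integral lift form a hyperplane in $H^2(Y,\mathbb Z/2)$, since $H^3(Y,\mathbb Z)=\mathbb Z/2$. They are orthogonal to the torsion class $K_Y$, which is nonzero mod 2. By Poincaré duality, this hyperplane is $K_Y^\perp$. Wu's formula $x^2=x\cdot K_Y$ shows that $x^2=0$ exactly when $x$ has an integral lift.

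The Pontryagin square $P:H^2(-,\mathbb Z/2)\to H^4(-,\mathbb Z/4)$ is natural. It reduces mod 2 to the cup square, and it sends the reduction of an integral class to the square of that class mod 4. Hence
$$D^2\equiv\int_Xp^*P(x)\equiv2\int_YP(x)\equiv2x^2\pmod4.\qquad\square$$

**Proof of part (a).** Twist sheaves on $X$ by $p^*\mathcal A$, and choose an integral lift $\xi$ of $p^*w$. Put
$$u=p^*(2,c_1,\mathrm{ch}_2)\sqrt{\mathrm{td}_X}=(2,\ p^*c_1,\ 2\,\mathrm{ch}_2+2),$$
so that $u^2=2N-2$. Write $e^{\xi/2}u=(2,D,a)$, where $D=\xi+p^*c_1$.

Represent $c_1$ by an integral class. Lemma 1, applied to $x=w+c_1$, gives $D^2\equiv2\pmod4$. Multiplication by $e^{\xi/2}$ is an isometry, so $D^2-4a=2N-2$. Therefore
$$e^{\xi/2}u\ \text{ is integral}\iff N\in2\mathbb Z. \tag{1}$$
If $E\in M$, then $v(p^*E)=u$. So $N$ is even, by Theorem A(1). $\square$

From now on $N$ is even. The vector $e^{\xi/2}u$ is integral by (1). It is primitive, because its rank is 2 and $D$ is not divisible by 2.

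## 4. Reduction to a fixed locus

Call $Y$ *very general* if the only $\mathbb Q$-subspace $W\subset\bigwedge^2T$ with $\sigma\wedge\bar\sigma\in W_{\mathbb C}$ is $\bigwedge^2T$ itself.

**Lemma 2.** *It suffices to prove (b) for very general $Y$.*

*Proof.* Since $H^2(T_Y)=H^2(\mathcal O_Y)=0$, the surface $Y$ lies in a smooth projective family over a smooth connected base that is versal at $Y$. After an étale base change, the two line bundles with class $c_1$ extend over the family.

By [dJ, §§2, 3, 6], the same holds for $\mathcal A$ once we replace it by a suitable Brauer-equivalent algebra of degree 2. This replacement multiplies twisted Chern characters by $e^{\ell/2}$ for some $\ell\in\operatorname{Pic}Y$, and changes neither $M$ nor $N$.

The class $w$ has no integral lift on any fibre, so the Brauer class stays nonzero and stability stays automatic. Thus both sides of (b) are constant in the family.

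By the local Torelli theorem for Enriques surfaces, the planes $\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$ of nearby fibres fill an open subset of the Grassmannian of 2-planes in $T_{\mathbb R}$. A fibre fails to be very general exactly when some nonzero rational alternating form on $T$ vanishes on its plane. There are countably many such forms, and each vanishes on a nowhere dense closed set of planes. By Baire's theorem, some fibre is very general. $\square$

Assume from now on that $Y$ is very general. Let $Z_1$ be the moduli space of stable $p^*\mathcal A$-twisted sheaves on $X$ with Mukai vector $u$.

**Lemma 3.** *The Brauer class of $p^*\mathcal A$ is nonzero. Hence $Z_1$ does not depend on the polarization and carries the involution $\tau:F\mapsto\iota^*F$. Moreover,*
$$e^{\mathrm{vir}}(M)=2\,e(Z_1^\tau).$$

*Proof.* We first note a fact about descent, valid with or without the twist.

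$(*)$ *A simple sheaf $F$ on $X$ with $\iota^*F\cong F$ is the pullback of exactly two sheaves on $Y$, up to isomorphism.*

Indeed, sheaves on $Y$ correspond to pairs $(F,\varphi)$ with $\varphi:\iota^*F\to F$ and $\varphi\circ\iota^*\varphi=\mathrm{id}$. For simple $F$, an isomorphism $\varphi$ is unique up to a scalar, and $\varphi\circ\iota^*\varphi$ is a scalar. So there are exactly two solutions $\pm\varphi$. They give non-isomorphic pairs, because all automorphisms of $F$ are scalars.

Next, $T$ contains no nonzero class $t$ of type $(1,1)$, since otherwise $\sigma\wedge\bar\sigma\in\bigwedge^2(t^\perp)_{\mathbb C}$. So every line bundle on $X$ is $\iota$-invariant, and is a pullback by $(*)$. If the Brauer class of $p^*\mathcal A$ were zero, the Kummer sequence would give a lift of $p^*w$ of the form $p^*\ell$ with $\ell\in\operatorname{Pic}Y$. By Lemma 1, its square would be both $2$ and $0$ mod 4. So the Brauer class is nonzero.

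For $E\in M$, the sheaf $p^*E$ is therefore stable, and
$$\mathbb C=\operatorname{End}(p^*E)=\operatorname{End}(E)\oplus\operatorname{Hom}(E,E\otimes K_Y).$$
Serre duality gives $\operatorname{Ext}^2(E,E)=0$, so $e^{\mathrm{vir}}(M)=e(M)$.

A sheaf on $Y$ whose pullback lies in $Z_1$ is torsion-free with Chern character $(2,c_1,\mathrm{ch}_2)$, so it lies in $M$. By $(*)$, every fibre of the morphism $p^*:M\to Z_1^\tau$ has exactly two points. Hence $e(M)=2e(Z_1^\tau)$. $\square$

By Theorem A(2), $Z_1$ is empty for $N<0$ and a point for $N=0$. This proves (b) for $N\le0$, so assume $N\ge2$.

Let $Z_2=X^{[N]}$, again with the involution $\tau$ induced by $\iota$. The $\iota$-invariant subschemes of $X$ are exactly the preimages of subschemes of $Y$, so $Z_2^\tau\cong Y^{[N/2]}$. It remains to prove
$$e(Z_1^\tau)=e(Z_2^\tau). \tag{2}$$

## 5. The involution on cohomology

In this section $Z$ is either $Z_1$ or $Z_2$, and $m=2N$ is its dimension. We view $Z_2$ as the moduli space of ideal sheaves, with Mukai vector $(1,0,1-N)$. In both cases Theorem A applies, and the Mukai vector is $\iota^*$-invariant with square $m-2$.

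The sheaves in $Z$ have rank $r\in\{1,2\}$ and a common determinant $L$, which is pulled back from $Y$. The stack of pairs $(F,\ \det F\cong L)$ is a $\mu_r$-gerbe over $Z$ and has a universal sheaf $\mathcal F$. Pullback by $\iota$ acts on this stack compatibly with $\mathcal F$. Hence $\mathrm{ch}(\mathcal F)\in H^*(Z\times X,\mathbb Q)$ is invariant under $\tau\times\iota$. Define
$$b_k:H^*(X,\mathbb Q)\to H^*(Z,\mathbb Q),\qquad b_k(x)=\mathrm{pr}_{Z*}\big(\mathrm{ch}_k(\mathcal F)\cdot\mathrm{pr}_X^*x\big).$$
Since $\mathrm{ch}_k(\mathcal F)$ is invariant and of type $(k,k)$, we have
$$\tau^*b_k=b_k\,\iota^*,\qquad h\,b_k=b_k\,h. \tag{3}$$

**Lemma 4.** *The images of the maps $b_k$ generate the ring $H^*(Z,\mathbb Q)$.*

*Proof.* Let $R$ be the graded subring they generate. Let $V$ be the K-theory class of the relative complex $R\mathrm{Hom}_X(\mathcal F,\mathcal F)[1]$ over $Z\times Z$, whose fibre at $(F,F')$ is $R\mathrm{Hom}(F,F')[1]$. It is defined on the product of the gerbes. By Grothendieck–Riemann–Roch, its Chern classes lie in $R\otimes R$.

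If $F\not\cong F'$, stability and Serre duality give $\operatorname{Hom}(F,F')=\operatorname{Ext}^2(F,F')=0$. So away from the diagonal $\Delta$, the class $V$ is that of a vector bundle of rank $m-2$, and $c_m(V)$ vanishes there. Since $\Delta$ is connected of codimension $m$, the Gysin sequence gives $c_m(V)=\lambda[\Delta]$ for some $\lambda\in\mathbb Q$.

The restriction of the complex to $\Delta$ has cohomology sheaves $\mathcal O_Z$, $T_Z$, $\mathcal O_Z$. Integrating $c_m(V)=\lambda[\Delta]$ over $\Delta$ therefore gives $e(Z)=\lambda\,e(Z)$. As $e(Z)=e(X^{[N]})\ne0$, we get $\lambda=1$.

Thus $[\Delta]=\sum_j\alpha_j\otimes\beta_j$ with $\alpha_j,\beta_j\in R$. Every class $\gamma$ equals $\sum_j\big(\int_Z\gamma\,\alpha_j\big)\beta_j$, and so lies in $R$. $\square$

The space $T$ is orthogonal to the Mukai vector, so Theorem A(3) embeds it isometrically in $H^2(Z,\mathbb Q)$. Let $\mathfrak{so}(T)$ act on $H^*(X,\mathbb Q)$ and on $H^2(Z,\mathbb Q)$, in each case by zero on the orthogonal complement of $T$. Through $\rho$, it then acts on all of $H^*(Z,\mathbb Q)$.

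Write $T_{\mathbb C}=T_+\oplus T_-$ with $T_\pm$ isotropic of dimension 6. Let $\eta_0\in\mathfrak{so}(T_{\mathbb C})$ act as $\pm1$ on $T_\pm$. Then $\exp(\pi i\eta_0)$ is $-1$ on $T$ and $+1$ on $T^\perp$, that is,
$$\exp(\pi i\,\eta_0)=\iota^*\quad\text{on }H^*(X,\mathbb C). \tag{4}$$

**Proposition 5.** *On $H^*(Z,\mathbb C)$ we have $\tau^*=\exp\big(\pi i\,\rho(\eta_0)\big)$.*

*Proof.* Consider the $\mathbb Q$-subspace
$$W=\{\eta\in\mathfrak{so}(T):\ \rho(\eta)\,b_k=b_k\,\eta\ \text{ for all }k\}.$$
Identify $\bigwedge^2T$ with $\mathfrak{so}(T)$ by letting $y\wedge z$ act as $x\mapsto(z,x)y-(y,x)z$.

The element $\sigma\wedge\bar\sigma/(\sigma,\bar\sigma)$ acts as $1$ on $\sigma$, as $-1$ on $\bar\sigma$, and as $0$ on their orthogonal complement. So it acts as $h$ both on $H^*(X,\mathbb C)$ and on $H^2(Z,\mathbb C)$. By Theorem B, it acts as $h$ on all of $H^*(Z,\mathbb C)$.

The second identity in (3) now says that $\sigma\wedge\bar\sigma\in W_{\mathbb C}$. Since $Y$ is very general, $W=\mathfrak{so}(T)$. In particular $\rho(\eta_0)b_k=b_k\eta_0$. Exponentiating, and using (4) and (3), we get
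$$\exp\big(\pi i\rho(\eta_0)\big)\,b_k=b_k\exp(\pi i\eta_0)=b_k\,\iota^*=\tau^*b_k .$$
As $\rho(\eta_0)$ is a derivation, $\exp(\pi i\rho(\eta_0))$ is a ring automorphism. It agrees with the ring automorphism $\tau^*$ on the generators given by Lemma 4, so the two are equal. $\square$

## 6. End of the proof

For $j=1,2$, let $\eta_j\in\mathfrak{so}(H^2(Z_j,\mathbb C))$ be the image of $\eta_0$. By Lemma 4, $Z_j$ has no odd cohomology. The Lefschetz formula for an involution and Proposition 5 give
$$e(Z_j^\tau)=\operatorname{tr}\big(\tau^*\mid H^*(Z_j,\mathbb C)\big)=\operatorname{tr}\exp\big(\pi i\,\rho(\eta_j)\big). \tag{5}$$

By Theorem A(2), $Z_1$ and $Z_2$ are deformation equivalent. Parallel transport identifies their cohomology rings, their Beauville–Bogomolov forms and their representations $\rho$. So we may regard $\eta_1$ and $\eta_2$ as elements of the same Lie algebra $\mathfrak{so}(23,\mathbb C)$.

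For each $\eta_j$, the eigenspaces for $1$ and $-1$ are isotropic of dimension 6 and dual to each other. The kernel is their orthogonal complement, of dimension 11. Choose dual bases of the two eigenspaces and an orthonormal basis of the kernel. Matching these bases for $j=1,2$ gives an isometry that conjugates $\eta_1$ to $\eta_2$. After changing the sign of one basis vector of the kernel if necessary, this isometry lies in $\mathrm{SO}(23,\mathbb C)$.

That group is connected, hence generated by exponentials. So $\rho(\eta_1)$ and $\rho(\eta_2)$ are conjugate, and the two traces in (5) are equal. This proves (2). Together with Lemma 3, it gives
$$e^{\mathrm{vir}}(M)=2\,e(Z_1^\tau)=2\,e(Z_2^\tau)=2\,e(Y^{[N/2]}).\qquad\blacksquare$$
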